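\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}

\title[Games of low rank]{Games of low rank: \\
An exponential gap in the number of Nash subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the rank of $A+B$ limits the number of convex sets needed to
cover the Nash equilibria of a bimatrix game $(A,B)$. For a non-degenerate
game, this is the number of equilibria. We prove that $O(d^k \, 2.599^d)$
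convex sets suffice for every $d \times d$-game of fixed rank $k$, whereas
for large $d$ some $d \times d$-games need more than $3^d$. An exponential
gap persists up to rank $d/32$. This answers a question of Kannan and
Theobald in the version that admits degenerate games. The version for
non-degenerate games remains open. We also determine exactly which
incidence structures and which homotopy types of equilibrium sets occur
in rank $k$. In particular, the rank hierarchy is strict at every level.
\end{abstract}

\maketitle

\section{Introduction}

The equilibria of a zero-sum game form a single convex set. The equilibria
of an arbitrary bimatrix game $(A,B)$ form a finite union of convex sets,
and the number of pieces in this union measures how far the game is from
having one solution. Kannan and Theobald \cite{kt} proposed to interpolate
between the two cases by the \emph{rank} of the game, which is the rank of
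the matrix $A+B$. They asked how the rank affects the cost of finding an
equilibrium, and how it affects the number of equilibria.

Much is now known on the first point. In rank~1 an equilibrium can be
found in polynomial time \cite{agmss}, while Mehta \cite{mehta} proved
PPAD-hardness from rank~3 on (see \cite{agmss} for an announcement
concerning rank~2).

On the second point, two questions are posed in \cite[Section~3.1]{kt}.
Do non-degenerate $d \times d$-games of rank $k$ have a smaller maximal
number of equilibria than those of arbitrary rank? And is this number
polynomial in $d$? Von Stengel \cite{vs12} answered the latter in the
negative by a rank 1-game with $2^d-1$ equilibria. The former is tied to
the unknown maximum for unrestricted games. Up to polynomial factors, that
maximum lies between von Stengel's lower bound $(1+\sqrt{2})^d$
\cite{vs99} and Keiding's upper bound $(\sqrt{27}/2)^d$ \cite{keiding},
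that is, between $2.414^d$ and $2.599^d$. Recent progress on small and on
rectangular games is due to Ickstadt, Theobald and von Stengel
\cite{its-stable,its-nonsquare}. We know of no earlier result showing that
a positive bound on the rank lowers the maximal count.

In this paper, we admit all bimatrix games, degenerate or not, and count
\[
  \nu(A,B) \ = \ \text{the least number of convex sets whose union is the
  equilibrium set.}
\]
For a zero-sum game this number is~1, and for a game with finitely many
equilibria it is the number of equilibria. In general it is the number of
\emph{maximal Nash subsets} \cite{heuer-millham,jansen}, which are the
objects listed by algorithms that compute all equilibria \cite{arss}.

\medskip

\noindent
{\bf Our contributions.}
We show that low rank reduces the maximum of $\nu$ by an exponential
factor. For every fixed rank, Keiding's bound extends to degenerate games
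at the cost of a polynomial factor. Without a rank restriction it fails
exponentially: we give explicit $d \times d$-games with $\nu > 3^d$. For
large $d$, every game with that many pieces has rank greater than $d/32$
(Theorem~\ref{th:main}). It follows that, at every level of the hierarchy,
raising the rank by an absolute constant raises the maximal count for
infinitely many $d$ (Corollary~\ref{co:levels}).

Secondly, we characterize the equilibrium sets of each rank. The maximal
Nash subsets of a game carry a natural partial order, and we determine
exactly which orders occur in rank $k$ (Theorem~\ref{th:structure}).
As a consequence, the equilibrium sets of rank $k$-games have precisely the
homotopy types of the non-empty compact polyhedra in $\R^k$. Thus each rank
is strictly more expressive than the one before; in \cite{kt} this was
shown for the step from rank~0 to rank~1.

These results fall short of the problem as literally stated in \cite{kt}.
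Our large examples are necessarily degenerate, and we do not separate the
ranks among non-degenerate games.

The closest earlier work is von Stengel's construction \cite{vs99}. We
keep its two cyclic polytopes and its exchange of neighboring labels. What
is new is that we use fewer labels than the two dimensions add up to, so
that faces of positive dimension can be matched with each other. Our upper
bound starts from the reduction of a game of rank $k$ to $k$ parameters,
which also underlies \cite{kt,agmss}.

\section{Preliminaries}

Let $(A,B)$ be a game with real $m \times n$ payoff matrices, and let
$\mathcal{S}_1 \subset \R^m$ and $\mathcal{S}_2 \subset \R^n$ be the
simplices of mixed strategies. We speak of a \emph{rank $k$-game} if $A+B$
has rank at most $k$. Write
\[
  u(y) \ = \ \max_i \, (Ay)_i \qquad \text{and} \qquad
  v(x) \ = \ \max_j \, (x^T B)_j
\]
for the best response payoffs. As in \cite{kt}, the \emph{loss} of a pair
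of mixed strategies is
\[
  \ell(x,y) \ = \ u(y) + v(x) - x^T (A+B) y \ \ge \ 0 \, .
\]
The set $E$ of Nash equilibria is the zero set of $\ell$.

\subsection{Maximal Nash subsets}

The facts in this subsection are essentially classical
\cite{heuer-millham,jansen}. We include the short proofs.

A \emph{Nash subset} is a non-empty product set $X \times Y \subset E$.
For $X \subset \mathcal{S}_1$, let
$X^\perp = \{y \in \mathcal{S}_2 : \ell(x,y) = 0 \text{ for all } x \in X\}$,
and define $Y^\perp \subset \mathcal{S}_1$ in the same way. A Nash subset
$X \times Y$ is maximal under inclusion if and only if $Y = X^\perp$ and
$X = Y^\perp$. Every Nash subset $X \times Y$ lies in the maximal one
$X^{\perp\perp} \times X^\perp$.

The set $\{y\}^\perp$ consists of those $x$ which use only best responses
to $y$ and against which all columns in the support of $y$ are best
responses. It is therefore a polytope, and it depends only on the support
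of $y$ and on the set of pure best responses to $y$. The same holds for
$\{x\}^\perp$. Hence there are only finitely many maximal Nash subsets
$Z = X_Z \times Y_Z$, and their factors are polytopes. For each $Z$ we fix
points $x_Z$ and $y_Z$ in the relative interiors of $X_Z$ and $Y_Z$.

\begin{lemma} \label{le:nashsubsets}
Let $Z, Z', Z_1, \ldots, Z_r$ be maximal Nash subsets, where $r \ge 1$.
\begin{enumerate}
\item[(a)] We have $\{x_Z\}^\perp = Y_Z$ and $\{y_Z\}^\perp = X_Z$.
\item[(b)] We have $\ell(x_Z,y_{Z'}) = 0$ if and only if
  $X_Z \subset X_{Z'}$.
\item[(c)] If $X_{Z_1} \cap \cdots \cap X_{Z_r}$ is non-empty, then it is
  the first factor of a maximal Nash subset.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x \in X_Z$ we have $v(x) = x^T B y_Z$. So for every $y$, the function
$\ell(\cdot,y)$ is affine and nonnegative on $X_Z$. If it vanishes at the
relative interior point $x_Z$, then it vanishes on $X_Z$, and thus
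$y \in X_Z^\perp = Y_Z$. This and the symmetric argument prove~(a).

If $\ell(x_Z,y_{Z'}) = 0$, then $y_{Z'} \in Y_Z$ by (a), and hence
$X_Z \subset \{y_{Z'}\}^\perp = X_{Z'}$. The converse in (b) is clear.

The intersection $X$ in (c) equals
$(Y_{Z_1} \cup \cdots \cup Y_{Z_r})^\perp$. Therefore $X^{\perp\perp} = X$,
and $X^\perp$ is non-empty.
\end{proof}

Two equilibria $(x,y)$ and $(x',y')$ are \emph{interchangeable} if
$(x,y')$ and $(x',y)$ are equilibria as well.

\begin{lemma} \label{le:nu}
The number $\nu(A,B)$ equals the number of maximal Nash subsets. It also
equals the largest size of a family of pairwise non-interchangeable
equilibria.
\end{lemma}

\begin{proof}
Suppose that the segment between $(x,y)$ and $(x',y')$ lies in $E$. At an
inner point of the segment, the row player's support contains those of $x$
and $x'$. So $x$ and $x'$ are best responses to every inner point of the
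segment $[y,y']$, and by continuity to $y$ and $y'$. The same argument
applies to the column player. Hence any two points of a convex subset of
$E$ are interchangeable, and a pairwise non-interchangeable family has at
most $\nu(A,B)$ members.

Next, $\nu(A,B)$ is at most the number of maximal Nash subsets, since these
are convex and cover $E$. Finally, the equilibria $(x_Z,y_Z)$ are pairwise
non-interchangeable by Lemma~\ref{le:nashsubsets}(b).
\end{proof}

\subsection{Face numbers of polytopes}

Let $f_j(P)$ be the number of $j$-dimensional faces of a polytope $P$. We
use McMullen's Upper Bound Theorem \cite{mcmullen} in its polar form; see
\cite[Section~8.4]{ziegler}.

\begin{prop} \label{pr:ubt}
Let $P$ be an $m$-dimensional polytope with at most $N$ facets, $m \ge 2$.
For every $j$, the number $f_j(P)$ is at most the corresponding face number
of the polar of the cyclic $m$-polytope with $N$ vertices. That polar is a
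simple polytope with
\[
  \Phi_{m,N} \ = \
  \binom{N - \lceil m/2 \rceil}{\lfloor m/2 \rfloor}
  + \binom{N - \lfloor m/2 \rfloor - 1}{\lceil m/2 \rceil - 1}
\]
vertices.
\end{prop}

Each vertex of a simple $m$-polytope lies in exactly $\binom{m}{j}$ faces
of dimension $j$. Consequently,
\begin{equation} \label{eq:faces}
  f_j(P) \ \le \ \binom{m}{j} \, \Phi_{m,N} \, .
\end{equation}
Expanding $(\frac13 + \frac23)^{i+d} = 1$ gives
$\binom{i+d}{i} \le 3^i (3/2)^d$. Both terms of $\Phi_{d,2d}$ are of this
form with $i \le d/2$, so
\begin{equation} \label{eq:phi}
  \Phi_{d,2d} \ \le \ 2 \, \big(\sqrt{27}/2\big)^d .
\end{equation}

\section{The number of Nash subsets of low rank games}

Let $\nu_k(d)$ be the maximum of $\nu(A,B)$ over all $d \times d$-games of
rank at most $k$, and let $\nu(d)$ be the maximum over all
$d \times d$-games. Let $\rho = 3.027\ldots$ be the positive solution of
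$\rho^4 = 2\rho^3 + 3\rho^2 + 1$.

\begin{thm} \label{th:main}
For all $d \ge 2$ and $k \ge 0$,
\begin{equation} \label{eq:upper}
  \nu_k(d) \ \le \ 2 \, \big(\sqrt{27}/2\big)^d \,
  \sum_{j=0}^k \binom{d}{j} \, .
\end{equation}
For all sufficiently large $d$,
\begin{equation} \label{eq:lower}
  \nu(d) \ \ge \ \frac{\rho^d}{3 d^4} \, .
\end{equation}
In particular, there is a $d_0$ such that for all $d \ge d_0$ and all
$k \le d/32$,
\[
  \nu_k(d) \ < \ 2.99^d \qquad \text{and} \qquad \nu(d) \ > \ 3^d .
\]
\end{thm}

We leave two questions unanswered. The first is the one from \cite{kt}.

\begin{openproblem}
Is there still a gap between rank $k$ and arbitrary rank if only
non-degenerate games are compared? What is the exponential growth rate
of $\nu(d)$?
\end{openproblem}

The two bounds of Theorem~\ref{th:main} are proved in the next two
subsections.

\subsection{The geometry of Nash subsets in rank $k$} \label{se:upper}

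Write $A+B = UV^T$ with $U \in \R^{m \times k}$ and $V \in \R^{n \times k}$.
We use Mangasarian's polyhedron \cite{mangasarian}
\[
  \overline{P} \ = \ \{ (x,z) \in \mathcal{S}_1 \times \R \, : \,
  z \ge v(x) \}
\]
and the linear map $\pi(x,z) = (U^T x, z)$ to $\R^k \times \R$. Every
$y \in \mathcal{S}_2$ defines an affine function
\begin{equation} \label{eq:hy}
  h_y(\lambda,z) \ = \ z + u(y) - \lambda^T V^T y
\end{equation}
on $\R^k \times \R$, and
\begin{equation} \label{eq:hpi}
  h_y(\pi(x,z)) \ = \ \ell(x,y) + \big(z - v(x)\big) \, .
\end{equation}
Both terms on the right hand side are nonnegative on $\overline{P}$.

A maximal Nash subset may correspond to a face of $\overline{P}$ of any
dimension. The following lemma shows that it can nevertheless be recovered
from a face of dimension at most $k$.

\begin{lemma} \label{le:smallfaces}
For a rank $k$-game, there is an injective map from the maximal Nash
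subsets to the non-empty bounded faces of $\overline{P}$ of dimension at
most $k$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal Nash subset and put $h = h_{y_Z}$. By \eqref{eq:hpi}
and Lemma~\ref{le:nashsubsets}(a), the function $h \circ \pi$ is
nonnegative on $\overline{P}$, and its zero set there is
\[
  G_Z \ = \ \{ (x,v(x)) \, : \, x \in X_Z \} \, .
\]
So $G_Z$ is a bounded face of $\overline{P}$, and it determines $Z$. Its
image $\pi(G_Z)$ lies in the hyperplane $\{h = 0\}$ of $\R^{k+1}$. Hence
$j := \dim \pi(G_Z) \le k$.

Choose an inclusion-minimal non-empty face $G$ of $G_Z$ with
$\dim \pi(G) = j$. We claim that $\dim G = j$. Otherwise some line
direction of $G$ lies in the kernel of $\pi$. Since $G$ is bounded, every
point of $G$ can be moved in this direction until it reaches a facet of
$G$. Then $\pi(G)$ is the union of the images of the facets of $G$. One of
these images has dimension $j$, contrary to the choice of $G$.

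The sets $\pi(G)$ and $\pi(G_Z)$ have the same affine hull, and $h$
vanishes on it. Therefore
\[
  G_Z \ = \ \{ p \in \overline{P} \, : \,
  \pi(p) \in \operatorname{aff} \pi(G) \} \, .
\]
The right hand side depends only on $G$, so $Z \mapsto G$ is injective.
\end{proof}

\begin{cor} \label{co:upper}
Every $m \times n$-game of rank at most $k$ with $m \ge 2$ satisfies
\[
  \nu(A,B) \ \le \ \Phi_{m,m+n} \sum_{j=0}^k \binom{m}{j} \, .
\]
\end{cor}

\begin{proof}
By Lemmas~\ref{le:nu} and~\ref{le:smallfaces}, it suffices to count the
bounded faces of $\overline{P}$ of dimension at most $k$. Adding a constant
to all entries of $B$ only translates $\overline{P}$, so for this count we
may take $B$ to be positive. Then $(x,z) \mapsto x/z$ is a projective
bijection from $\overline{P}$ onto $P \setminus \{0\}$, where
\[
  P \ = \ \{ \xi \in \R^m \, : \, \xi \ge 0 , \ B^T \xi \le \mathbf{1} \}
\]
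is an $m$-polytope with at most $m+n$ facets. This bijection matches the
defining inequalities one by one. It thus maps the bounded faces of
$\overline{P}$ to distinct faces of $P$ of the same dimension. Now apply
\eqref{eq:faces}.
\end{proof}

Together with \eqref{eq:phi}, this proves \eqref{eq:upper}.

\subsection{A class of games with more than $3^d$ Nash subsets}

Let $N$ be even with $d \le N \le 2d$. We call $1, \ldots, N$
\emph{labels}, and we let $\sigma$ be the permutation from \cite{vs99}
which exchanges $2i-1$ and $2i$ for every $i$. The rows and the columns of
our game are indexed by
\[
  I \ = \ \{1, \ldots, d\} \qquad \text{and} \qquad
  J \ = \ \{N-d+1, \ldots, N\} \, .
\]
Every label belongs to $I$ or to $J$, and $2d-N$ labels belong to both.
For $i \in I$ and $j \in J$, define
\begin{equation} \label{eq:game}
  a_{ij} \ = \ - \prod_{l \in J \setminus \{j\}}
     \frac{\sigma(i) - \sigma(l)}{\sigma(j) - \sigma(l)} \, , \qquad
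  b_{ij} \ = \ - \prod_{l \in I \setminus \{i\}} \frac{j - l}{i - l} \, .
\end{equation}
These are the coefficients of Lagrange interpolation. If $p$ and $q$ are
polynomials of degree less than $d$, and if $x_i = p(i)$ for $i \in I$ and
$y_j = q(\sigma(j))$ for $j \in J$, then
\begin{equation} \label{eq:interpolation}
  (Ay)_i \ = \ - q(\sigma(i)) \qquad \text{and} \qquad
  (x^T B)_j \ = \ - p(j) \, .
\end{equation}

We describe equilibria by binary words $w$ of even length. A \emph{run} of
$w$ is a maximal block of consecutive ones. Define the \emph{cost} of $w$ as
\[
  c(w) \ = \ (\text{number of ones}) +
  (\text{number of runs of odd length}) \, .
\]
This is the quantity in Shephard's description of the faces of cyclic
polytopes \cite{shephard}. Further, let $w^*$ be the word with
$w^*_{\sigma(l)} = 1 - w_l$. We call $w \in \{0,1\}^N$ \emph{admissible} if
$c(w) < d$ and $c(w^*) < d$.

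\begin{lemma} \label{le:admissible}
For the game \eqref{eq:game}, the number $\nu(A,B)$ is at least the number
of admissible words.
\end{lemma}

\begin{proof}
To a word $w$ associate the polynomial of degree $c(w)$
\[
  p_w(\tau) \ = \ \prod_{l \, : \, w_l = 1} (\tau - l) \ \cdot \
  \prod_{e} \big(\tau - e - \tfrac12\big) \, ,
\]
where $e$ ranges over the last positions of the runs of odd length. Every
run contributes an even number of roots. If $w_l = 0$, then the roots
contributed by any one run all lie on the same side of $l$. Hence
$p_w(l) > 0$ if $w_l = 0$, and $p_w(l) = 0$ if $w_l = 1$. For
$q_w :=  p_{w^*}$, it follows that $q_w(\sigma(l)) > 0$ if $w_l = 1$, and
$q_w(\sigma(l)) = 0$ if $w_l = 0$.

Let $w$ be admissible. The polynomials $p_w$ and $q_w$ have degree less
than $d$, so neither vanishes at $d$ points. After scaling them by positive
constants, the vectors
\[
  x^w \ = \ \big(p_w(i)\big)_{i \in I} \qquad \text{and} \qquad
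  y^w \ = \ \big(q_w(\sigma(j))\big)_{j \in J}
\]
are mixed strategies. By \eqref{eq:interpolation}, all entries of $Ay^w$
are nonpositive, and the entries in the support of $x^w$ are zero. So
$u(y^w) = 0$, and likewise $v(x^w) = 0$. For admissible words $w$ and $w'$
we obtain
\[
  \ell(x^w, y^{w'}) \ = \
  \sum_{i \in I} p_w(i) \, q_{w'}(\sigma(i)) \ + \
  \sum_{j \in J} p_w(j) \, q_{w'}(\sigma(j)) \, .
\]
All terms are nonnegative, and $I \cup J$ contains every label. Thus the
loss vanishes if and only if there is no label $l$ with $w_l = 0$ and
$w'_l = 1$, that is, if and only if $w' \le w$ in every position. So each
pair $(x^w,y^w)$ is an equilibrium, and distinct words give
non-interchangeable equilibria. Lemma~\ref{le:nu} completes the proof.
\end{proof}

In order to count admissible words, we cut a word into consecutive pairs
and write
\[
  \sfa = 00, \qquad \sfb = 11, \qquad \sfs = 01, \qquad \sft = 10 \, .
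\]
The operation $w \mapsto w^*$ exchanges the letters $\sfa$ and $\sfb$ and
fixes $\sfs$ and $\sft$. The equilibria in \cite{vs99} are built from the
blocks $\sfa$, $\sfb$ and $\sfs\sft$. Here, all words take part, each with
the \emph{weight}
\[
  \omega(w) \ = \ \tfrac12 \big( c(w) + c(w^*) \big) \, .
\]
A word with $L$ letters has weight at least $L$, because $w$ and $w^*$
together contain $2L$ ones.

\begin{lemma} \label{le:words}
Costs are even and weights are integers. The number $W_r$ of words of
weight $r$, taken over all lengths, satisfies
\begin{equation} \label{eq:gf}
  \sum_{r \ge 0} W_r X^r \ = \ \frac{1}{1 - 2X - 3X^2 - X^4} \, .
\end{equation}
In particular, $W_r \ge \rho^r / 2$.
\end{lemma}

\begin{proof}
Let $n_\sfa, n_\sfb, n_\sfs, n_\sft$ count the letters of $w$. Let $\alpha$
and $\beta$ be the numbers of occurrences in $w$ of factors of the form
$\sfs\sfa^j\sft$ and $\sfs\sfb^j\sft$, respectively, with $j \ge 0$. Each
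$\sfs$ begins a run and each $\sft$ ends one. A run has odd length if and
only if it meets exactly one letter $\sfs$ or $\sft$, and $\beta$ runs meet
two. So there are $n_\sfs + n_\sft - 2\beta$ odd runs, and
\[
  c(w) \ = \ 2 \, (n_\sfb + n_\sfs + n_\sft - \beta) \, , \qquad
  c(w^*) \ = \ 2 \, (n_\sfa + n_\sfs + n_\sft - \alpha) \, .
\]
Hence
\[
  \omega(w) \ = \ n_\sfa + n_\sfb + 2 n_\sfs + 2 n_\sft - \alpha - \beta \, .
\]
In other words, $X^{\omega(w)}$ is the product of
\begin{itemize}
\item a term $X$ for each $\sfa$ or $\sfb$, and a term $X^2$ for each
  $\sfs$ or $\sft$;
\item a correction $X^{-2}$ for each factor $\sfs\sft$;
\item a correction $X^{-1}$ for each factor $\sfs\sfa^j\sft$ or
  $\sfs\sfb^j\sft$ with $j \ge 1$.
\end{itemize}
Distinct occurrences of these special factors are disjoint.

We now apply the cluster method of Goulden and Jackson \cite{gj}. Write
each correction $\gamma$ as $1 + (\gamma - 1)$ and expand the product. This
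gives a sum over all ways to mark some of the special factors, where a
marked factor has correction $\gamma - 1$ and an unmarked one has none.
A word with marked factors is the same as an arbitrary sequence of single
letters and marked factors. The total contribution of one member of such a
sequence is
\[
  2X + 2X^2 + X^4 (X^{-2} - 1) + 2 \sum_{j \ge 1} X^{j+4} (X^{-1} - 1)
  \ = \ 2X + 3X^2 + X^4 .
\]
Summing over all sequences gives \eqref{eq:gf}.

The values $W_0, \ldots, W_3$ are $1, 2, 7, 20$, and they satisfy
$W_r \ge \rho^r/2$. The recursion $W_r = 2W_{r-1} + 3W_{r-2} + W_{r-4}$
carries this inequality to all $r$.
\end{proof}

\noindent
{\sc Proof of Theorem~\ref{th:main}.}
The upper bound was shown in Section~\ref{se:upper}. For the lower bound,
let $d \ge 3$ and $r = \lfloor (d-1)/2 \rfloor$. A word of weight $r$ has
between $1$ and $r$ letters, and its cost is one of $0, 2, \ldots, 2r$.
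Since $r(r+1) \le d^2/4$, there is a set $\mathcal{W}$ of at least
$2\rho^r/d^2$ words of weight $r$ which all have the same length and the
same cost.

Consider the concatenations $w = w_1 w_2^*$ with $w_1, w_2 \in \mathcal{W}$.
They are distinct, and they have a common even length $N \le 4r \le 2d$.
Concatenation does not increase the total number of odd runs, so
\[
  c(w) \ \le \ c(w_1) + c(w_2^*) \ = \ c(w_2) + c(w_2^*) \ = \ 2r \ < \ d \, .
\]
Since $w^* = w_1^* w_2$, we obtain $c(w^*) < d$ in the same way. The number
of these words is at least
\[
  \frac{4 \rho^{2r}}{d^4} \ \ge \ \frac{4 \rho^{d-2}}{d^4}
  \ \ge \ \frac{\rho^d}{3 d^4} \, .
\]
For large $d$ this exceeds $2^d$, which forces $N > d$. So the game
\eqref{eq:game} is defined for this $N$, and our words are admissible.
Lemma~\ref{le:admissible} yields \eqref{eq:lower}.

For the last statement, use the standard estimate
\[
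  \sum_{j \le d/32} \binom{d}{j} \ \le \
  \Big( 32^{1/32} \, (32/31)^{31/32} \Big)^d \ < \ 1.15^d ,
\]
together with $\sqrt{27}/2 < 2.599$, \ $2.599 \cdot 1.15 < 2.99$ and
$\rho > 3$.
\hfill $\Box$

\medskip

Combining the theorem with block diagonal games, as in
\cite[Section~3.2]{kt}, shows that the count keeps growing with the rank.

\begin{cor} \label{co:levels}
There is an absolute constant $s$ such that for every $k$, the inequality
$\nu_{k+s}(d) \ge 2 \, \nu_k(d)$ holds for infinitely many $d$.
\end{cor}

\begin{proof}
We first show that
\begin{equation} \label{eq:product}
  \nu_{k+e+1}(d+e) \ \ge \ \nu_k(d) \, \nu(e) \, .
\end{equation}
Take games $(A_1,B_1)$ and $(A_2,B_2)$ which attain $\nu_k(d)$ and
$\nu(e)$. Add constants to make all payoffs positive. This preserves the
equilibria and raises the rank of the first game by at most~1. The block
diagonal game formed from the two games then has rank at most $k+1+e$.

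Let $(x^1,y^1)$ and $(x^2,y^2)$ be equilibria of the two blocks, with
payoffs $u_1,u_2$ to the row player and $v_1,v_2$ to the column player.
Then $(x^1/v_1,x^2/v_2)$ and $(y^1/u_1,y^2/u_2)$, scaled to mixed
strategies, form an equilibrium of the block game. If two equilibria of
this form are interchangeable, then so are their parts in each block. Now
\eqref{eq:product} follows from Lemma~\ref{le:nu}.

By \eqref{eq:lower}, we can fix $e$ with $\nu(e) \ge 2 \cdot 2.6^e$. For
fixed $k$, the bound \eqref{eq:upper} gives $1 \le \nu_k(d) = o(2.6^d)$.
So $\nu_k(d+e) \le 2.6^e \, \nu_k(d)$ for infinitely many $d$. For these
$d$, \eqref{eq:product} gives $\nu_{k+e+1}(d+e) \ge 2 \, \nu_k(d+e)$.
Take $s = e+1$.
\end{proof}

\begin{rem}
Counting all faces of $P$ bounds $\nu(d)$ from above. By
\cite[Sections~8.3 and~8.4]{ziegler}, the extremal polytope in
Proposition~\ref{pr:ubt} with $m = d$ and $N = 2d$ has
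$\sum_{i=0}^d 2^i h_i$ non-empty faces, where
$h_i = h_{d-i} = \binom{d-1+i}{i}$ for $i \le d/2$. Each summand is at most
$(27/2)^{d/2}$. So $\nu(d)$ lies between $3.027^d$ and $3.675^d$ for
large $d$.
\end{rem}

\section{The equilibrium sets of rank $k$-games}

\subsection{A characterization}

We now ask how the maximal Nash subsets of a rank $k$-game can fit
together, without restricting the number of strategies.

\begin{definition}
The \emph{Nash poset} of a game is the set of its maximal Nash subsets,
ordered by $Z \le Z'$ if $X_Z \subset X_{Z'}$ (equivalently, if
$Y_Z \supset Y_{Z'}$).
\end{definition}

The Nash poset of a zero-sum game is a single point, and that of a
non-degenerate game is an antichain.

A non-empty face of a polytope $K \subset \R^k \times \R$ is called a
\emph{lower face} if it is the zero set on $K$ of a function
$h(\lambda,z) = z + f - \lambda^T \mu$ which is nonnegative on $K$. Lower
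faces have dimension at most $k$, and their non-empty faces are again lower
faces. The projection to $\R^k$ is injective on the union of all lower
faces.

\begin{thm} \label{th:structure}
A finite non-empty poset $\Pi$ is isomorphic to the Nash poset of a rank
$k$-game if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] Every non-empty subset of $\Pi$ which has a lower bound has a
  greatest lower bound.
\item[(ii)] There are lower faces $F_c$ $(c \in \Pi)$ of a polytope in
  $\R^k \times \R$ such that $F_c \subset F_{c'}$ if and only if $c \le c'$.
\end{enumerate}
The game can then be chosen with $|\Pi|$ strategies for each player.
\end{thm}

\begin{proof}
Let $\Pi$ be the Nash poset of a rank $k$-game. Condition (i) follows from
Lemma~\ref{le:nashsubsets}(c). In the notation of Section~\ref{se:upper},
let $K$ be the convex hull of the points $p_Z = \pi(x_Z,v(x_Z))$. By
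\eqref{eq:hpi}, we have $h_{y_{Z'}}(p_Z) = \ell(x_Z,y_{Z'}) \ge 0$. By
Lemma~\ref{le:nashsubsets}(b), this value is zero exactly if $Z \le Z'$.
So $h_{y_{Z'}}$ defines the lower face
\begin{equation} \label{eq:fz}
  F_{Z'} \ = \ \operatorname{conv} \{ p_Z \, : \, Z \le Z' \}
\end{equation}
of $K$, and this face contains $p_Z$ only if $Z \le Z'$. This proves (ii).

Conversely, assume (i) and (ii). For every $c \in \Pi$, choose a point
$(\lambda_c,z_c)$ in the relative interior of $F_c$, and a function
$h_c(\lambda,z) = z + f_c - \lambda^T \mu_c$ defining $F_c$. The matrix $S$
with entries
\[
  s_{cc'} \ = \ h_{c'}(\lambda_c,z_c) \ = \ z_c + f_{c'} - \lambda_c^T \mu_{c'}
\]
is nonnegative, and $s_{cc'} = 0$ if and only if $c \le c'$. Fix
$c_0 \in \Pi$. Let $S''$ agree with $S$ in row $c_0$ and be zero elsewhere,
and put $S' = S - S''$. Then row $c_0$ of $S'$ is zero. Since
$s_{c_0c_0} = 0$, column $c_0$ of $S''$ is zero as well. Define a game by
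\[
  a_{cc'} \ = \ f_{c'} - s'_{cc'} \, , \qquad
  b_{cc'} \ = \ z_c - s''_{cc'} \, .
\]
It has rank at most $k$, because $a_{cc'} + b_{cc'} = \lambda_c^T \mu_{c'}$.
Row $c_0$ and column $c_0$ are always best responses. Hence
$u(y) = \sum_c f_c y_c$ and $v(x) = \sum_c z_c x_c$, and therefore
\[
  \ell(x,y) \ = \ x^T S y \, .
\]
So $(x,y)$ is an equilibrium if and only if $c \le c'$ for all $c$ in the
support of $x$ and all $c'$ in the support of $y$.

It follows that the maximal Nash subsets correspond to the pairs $(C,C')$
of non-empty subsets of $\Pi$ in which $C$ is the set of all lower bounds
of $C'$, and $C'$ is the set of all upper bounds of $C$. By (i), these are
exactly the pairs $(\{c : c \le g\}, \{c : c \ge g\})$ with $g \in \Pi$.
Thus the Nash poset is isomorphic to $\Pi$.
\end{proof}

\subsection{Strictness of the hierarchy}

A chain of lower faces in $\R^k \times \R$ has at most $k+1$ members, and a
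$k$-simplex in $\R^k \times \{0\}$ attains this number. So a chain of $k+1$
maximal Nash subsets occurs in rank $k$, but in no smaller rank. The next
result separates the ranks by a property of the equilibrium set as a
topological space. By a \emph{compact polyhedron} we mean a finite union of
polytopes.

\begin{cor} \label{co:homotopy}
A space is homotopy equivalent to the equilibrium set of a rank $k$-game
if and only if it is homotopy equivalent to a non-empty compact polyhedron
in $\R^k$. In particular, for $k \ge 1$, the homotopy type of the
$(k-1)$-sphere occurs in rank $k$ and in no smaller rank.
\end{cor}

\begin{proof}
We use the Nerve Theorem \cite[Theorem~10.6]{bjorner}: if a compact
polyhedron is covered by finitely many compact subpolyhedra whose non-empty
intersections are all contractible, then it is homotopy equivalent to the
nerve of the cover. For a poset $\Pi$, let $\mathcal{D}(\Pi)$ be the
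simplicial complex of all subsets which have a lower bound.

First we show that $E \simeq \mathcal{D}(\Pi)$ for every game with Nash
poset $\Pi$. Cover $E$ by the sets $E_Z = \{(x,y) \in E : x \in X_Z\}$.
Since $\{x\}^\perp$ is convex, moving $y$ linearly to $y_Z$ deforms $E_Z$
within itself onto the convex set $X_Z \times \{y_Z\}$. So $E_Z$ is
contractible. By Lemma~\ref{le:nashsubsets}(c), a family of sets $E_Z$ has
a common point exactly if its indices have a lower bound, and then the
intersection is again of the form $E_Z$. This gives the claim.

Now let the game have rank at most $k$, and consider the faces
\eqref{eq:fz}. If some of them have a common point, then they share a
vertex of $K$, which is one of the points $p_Z$. So the nerve of these
faces is also $\mathcal{D}(\Pi)$. Hence $E$ is homotopy equivalent to their
union, which projects homeomorphically onto a compact polyhedron in $\R^k$.

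Conversely, let $T \subset \R^k$ be a non-empty compact polyhedron. Choose
a cube containing $T$, and affine functions $g_1, \ldots, g_r$ such that
each of the polytopes making up $T$ is described by some of the
inequalities $g_i \ge 0$. Let $K$ be the convex hull of the graph of
$\sum_i |g_i|$ over the cube. The lower faces of $K$ project to the closed
cells into which the hyperplanes $\{g_i = 0\}$ cut the cube, and $T$ is a
union of such cells. The poset $\Pi$ of cells contained in $T$ is closed
under non-empty intersections. It therefore satisfies (i) and (ii), and
$\mathcal{D}(\Pi)$ is the nerve of the cover of $T$ by these cells. The
game given by Theorem~\ref{th:structure} has
$E \simeq \mathcal{D}(\Pi) \simeq T$.

Finally, the reduced homology of a compact polyhedron in $\R^{k-1}$
vanishes in degree $k-1$.
\end{proof}

For posets coming from graphs, the step from rank~2 to rank~3 has a
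familiar description.

\begin{cor}
Let $\Pi_G$ be the poset of vertices and edges of a non-empty finite simple
graph $G$, ordered by incidence. Then $\Pi_G$ is the Nash poset of a rank
$3$-game. It is the Nash poset of a rank $2$-game if and only if $G$ is
planar.
\end{cor}

\begin{proof}
Condition (i) holds because two edges share at most one vertex. Place the
vertices $1, \ldots, n$ of $G$ at the points $(\tau,\tau^2,\tau^3,\tau^4)$
with $\tau = 1, \ldots, n$. The monic polynomials $(\tau-i)^2(\tau-j)^2$
show that all these points, and all segments between two of them, are lower
faces of their convex hull. This gives (ii) for $k = 3$.

If (ii) holds for $k = 2$, then a subdivision of $G$ is a subgraph of the
barycentric subdivision of the complex of lower faces. Since this complex
projects injectively to $\R^2$, the graph is planar.

Conversely, a planar graph is a subgraph of a triangulation of the sphere,
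and hence, by Steinitz's Theorem \cite[Chapter~4]{ziegler}, a subgraph of
the graph of a 3-polytope. Apply a projective transformation which sends a
point beyond exactly one facet to infinity in the upward direction. All
other facets become lower faces, and so do all vertices and edges.
\end{proof}

\end{document}
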